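\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Herm}{Herm}

\begin{document}
\title{Sharp state spaces of higher rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an irreducible convex body with a sharp spectral theory, whose frames all have the same size $n\geq 3$, is a set of real, complex, quaternionic or octonionic density matrices. As a consequence, a finite-dimensional spectral convex set with symmetric transition probabilities is the state space of a Jordan algebra.
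\end{abstract}

\maketitle

\section{Introduction}
At the center of this paper is a rigidity statement, whose terms are explained below.

\begin{thm} \label{irred}
Let $K$ be an irreducible, sharp convex body, all of whose frames have the same number $n\geq 3$ of elements. Then $K$ is affinely isomorphic to the set $\mathcal D_n(\F)$ of positive semi-definite Hermitian $n\times n$ matrices of trace one, where $\F=\R,\mathbb C,\mathbb H$, or $\F=\mathbb O$ and $n=3$.
\end{thm}

No group, inner product or smoothness is assumed. The theorem settles a question from the axiomatics of quantum theory: must a state space with a spectral theorem and symmetric transition probabilities come from a Jordan algebra? The answer is yes, and in the situation above even the symmetry is a consequence.

The idea of the proof comes from Riemannian geometry. Following Thorbergsson \cite{Th1}, Lytchak \cite{Lyt} glues the sections of a polar foliation to a polyhedral complex and relates this complex to a spherical building. The manifold provides a second, compact topology, and the classification of compact buildings \cite{Tits}, \cite{BS} then identifies the manifold. We do the same with the classical subsystems of a state space in place of the sections.

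By a \emph{convex body} we mean a non-empty compact convex set $K$ of finite dimension. Its points are called \emph{states}, and its extreme points \emph{pure states}. An \emph{effect} is an affine function $a:K\to[0,1]$. We call $K$ \emph{sharp} if every pure state $x$ has the following property:
\begin{quote}
Among the effects $a$ with $a(x)=1$ there is a smallest one, $e_x$, and $e_x$ takes the value $1$ only at $x$.
\end{quote}
For pure states $x,y$, the number $e_x(y)$ is the \emph{transition probability}. If it vanishes, $x$ and $y$ are \emph{orthogonal}. A \emph{frame} is a maximal family of pairwise orthogonal pure states. We say that $K$ has \emph{rank $n$} if all frames have $n$ elements. Finally, $K$ is \emph{irreducible} if it is not a direct convex sum, that is, the convex hull of two affinely independent convex bodies.

State spaces of Euclidean Jordan algebras are sharp, with $e_x(y)=\tr(x\circ y)$. More generally, the finite-dimensional spectral convex sets of Alfsen and Shultz \cite{AS1}, \cite{AS3} are sharp. Alfsen and Shultz \cite{AS2}, \cite{AS3} and Araki \cite{Ar} characterized the Jordan state spaces among the spectral ones by two further axioms: the transition probabilities are symmetric, and filters send pure states to multiples of pure states. Barnum, M\"uller and Ududec \cite{BMU} obtained the Jordan state spaces from a weaker form of spectrality, transitivity of the symmetry group on the distinguishable $k$-tuples of pure states for every $k$, and the absence of third order interference. Barnum and Hilgert \cite{BH} removed the last assumption, using the classification of polar representations.

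Sharpness was isolated, in a slightly different formulation, by Niestegge \cite{Ni1}. He derived a spectral theorem from it and proposed sharp bodies as a framework for possible extensions of quantum theory; see also \cite{Ni2}. To our knowledge, it has remained open whether this framework contains any non-Jordan model with symmetric transition probabilities, or any irreducible non-Jordan model of rank $n\geq 3$. The full classification reads as follows.

\begin{thm} \label{main}
A convex body is sharp and has all frames of the same size if and only if it is a direct convex sum of bodies of the following types: points; smooth, strictly convex bodies; and the bodies $\mathcal D_n(\F)$, $n\geq 3$, of Theorem \ref{irred}.
\end{thm}

The first consequence shows that, in finite dimensions, the axiom on filters is redundant in the theorems of Alfsen--Shultz and Araki.

\begin{cor} \label{stp}
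Let $K$ be a sharp convex body. Assume that $e_x(y)=e_y(x)$ for all pure states $x,y$, or that the affine automorphisms of $K$ act transitively on the pure states. Then $K$ is the state space of a Euclidean Jordan algebra.
\end{cor}

The second one reduces the symmetry assumption of \cite{BH} from all $k$ to $k=2$. Here, pure states $x_1,\dots,x_k$ are \emph{distinguishable} if there are effects $a_i$ with $\sum a_i\leq 1$ and $a_i(x_j)=\delta_{ij}$.

\begin{cor} \label{bit}
Let $K$ be a convex body in which every state is a convex combination of distinguishable pure states. If the affine automorphisms of $K$ act transitively on the ordered pairs of distinguishable pure states, then $K$ is the state space of a Euclidean Jordan algebra.
\end{cor}

We outline the argument. Each frame spans a copy of $\R^n$ in the space of affine functions. These \emph{sections} cover the space, and their Weyl chambers form our complex. Unlike for a foliation, nothing is known in advance about its local structure. We construct a continuous involution and deduce from Smith theory that the pure states form a manifold. A homological argument, in the spirit of Kuiper's theory of tight embeddings and of \cite{Th2}, \cite{KK}, then shows that the complex is a building of type $A_{n-1}$. The factors of the building split $K$. For $n\geq 4$, an irreducible factor is classical, since it is compact and connected. Gleason's theorem then recovers $K$, as in the traditional approach to quantum logic.

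As in the theory of polar foliations, the lowest case is special: there are many exotic compact projective planes. For $n=3$ we exclude them by a stereographic projection, which we take from the theory of Veronesean caps \cite{KSV}. Convex bodies whose face lattice is \emph{assumed} to be a projective space were studied in \cite{LNT}. We also point out that the hypothesis on the size of frames cannot be dropped (Remark \ref{pillow}). We do not classify sharp bodies with frames of different sizes.

Section \ref{prel} contains the spectral theorem and the results we quote. In Section \ref{hor} we study the complex, and in Section \ref{build} we prove that it is a building. Section \ref{prod} reduces the problem to the irreducible case. Section \ref{planes} deals with rank three, and Section \ref{top} completes the proof of both theorems. The corollaries are derived in Section \ref{symm}.

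\section{Preliminaries} \label{prel}
\subsection{Frames}
Let $K$ be a sharp convex body and $P$ its set of pure states. We denote by $A$ the space of affine functions on $K$, with the maximum norm, and set $N=\dim A$. We write $x\perp y$ if $e_x(y)=0$. The first lemma is essentially contained in \cite{Ni1}.

\begin{lem} \label{spectral}
\begin{enumerate}
\item The relation $\perp$ is symmetric. If $x_1,\dots,x_k$ are pairwise orthogonal, then $\sum e_{x_i}\leq 1$. Equality holds exactly for frames.
\item Let $b\in A$ be non-negative and vanish on $Z\subset P$. Then $b=\sum\lambda_ie_{y_i}$, where $\lambda_i>0$ and the $y_i$ are orthogonal to each other and to $Z$.
\item Every $a\in A$ is \emph{diagonal} in some frame $(x_i)$, meaning that $a=\sum a(x_i)e_{x_i}$.
\end{enumerate}
\end{lem}

\begin{proof}
If $e_x(y)=0$, then $1-e_x$ is an effect with value $1$ at $y$. Hence $e_y\leq 1-e_x$, and $e_y(x)=0$. In the same way, $e_{x_k}\leq 1-\sum_{i<k}e_{x_i}$ follows by induction.

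Let $b\neq0$ be as in (2), and let $y\in P$ be a maximum point of $b$. Then $b\geq\|b\|e_y$. So $y$ is orthogonal to $Z$, and $b-\|b\|e_y$ is non-negative and vanishes on $Z\cup\{y\}$. We repeat this step. The process stops, because the effects of an orthogonal family are linearly independent. This proves (2).

If $\sum e_{x_i}=1$, the family is clearly maximal. Otherwise it can be enlarged, by (2) applied to $1-\sum e_{x_i}$. For (3), apply (2) to $a+\|a\|$ and complete the family to a frame.
\end{proof}

For $x\in P$ we define
$$x'=\{\omega\in K \mid e_x(\omega)=0\},\qquad A_x=\operatorname{span}\{e_y\mid y\perp x\},\qquad H_x=\R e_x\oplus A_x .$$
The face $x'$ will be called a \emph{hyperplane}.

\begin{lem} \label{horiz}
A function lies in $H_x$ if and only if it is diagonal in a frame containing $x$.
\end{lem}

\begin{proof}
Let $b\in A_x$. Since $0\leq e_y\leq 1-e_x$ for $y\perp x$, the function $b+C(1-e_x)$ is non-negative for large $C$. It vanishes at $x$. By Lemma \ref{spectral}, it is diagonal in a frame containing $x$, and so are $1$ and $e_x$. The converse is clear.
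\end{proof}

From here until the end of Section \ref{top}, we assume that $K$ has rank $n$.

\begin{lem} \label{compact}
The ordered frames form a compact subset of $K^n$. In particular, $P$ is compact. The map $x\mapsto e_x$ is continuous.
\end{lem}

\begin{proof}
Take a sequence of frames. After passing to a subsequence, its states converge to states $\omega_1,\dots,\omega_n$, and its effects to effects $a_1,\dots,a_n$. We have $\sum a_i=1$ and $a_i(\omega_i)=1$. Choose a pure state $y_i$ in the face $\{a_i=1\}$. Then $e_{y_i}\leq a_i$, so the $y_i$ are pairwise orthogonal. As there are $n$ of them, they form a frame. From $\sum e_{y_i}=1=\sum a_i$ we get $a_i=e_{y_i}$. Now $e_{y_i}(\omega_i)=1$ gives $\omega_i=y_i$. All claims follow.
\end{proof}

\subsection{Buildings of type $A$} \label{lattices}
We use the following classical facts \cite{Bi}. Let $L$ be a lattice of finite length $n$, in which every element is a join of atoms. The atoms are called \emph{points}, and the elements of height two \emph{lines}. Assume that $L$ has an anti-automorphism, and that $F\vee x$ covers $F$ for every $F\in L$ and every point $x\not\leq F$. Then $L$ is upper and lower semimodular, hence modular. Its chains form a spherical building of type $A_{n-1}$.

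Such a lattice is a direct product of intervals $[0,F_\alpha]$. Each point lies in exactly one $F_\alpha$, and a line has more than two points if and only if it lies in some $F_\alpha$. A factor of length $3$ is a projective plane. By the theorem of Veblen and Young, a factor of length $k\geq4$ is the lattice of subspaces of $D^k$, for a skew field $D$.

A line of a projective plane is a \emph{translation line} if the elations with this axis act transitively on the points outside it. The plane is \emph{Moufang} if all lines are translation lines. If the points and the lines of a plane form compact Hausdorff spaces and incidence is a closed relation, then joining and intersecting are continuous, and we speak of a \emph{compact plane}. In type $A$, the classification of compact connected buildings rests on the following result \cite[Sections 13, 18, 41, 42]{CPP}.

\begin{thm} \label{classical}
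A compact connected Moufang plane is isomorphic, as a topological plane, to the plane over $\F=\R,\mathbb C,\mathbb H$ or $\mathbb O$. If it carries a continuous polarity such that no point lies on its polar line, the isomorphism can be chosen to turn this polarity into the orthogonality of primitive idempotents in $\Herm(3,\F)$.
\end{thm}

\subsection{Gleason's theorem}
We need the Jordan version of \cite{Gl}, which is a special case of \cite{BW}.

\begin{thm} \label{gleason}
Let $J$ be a simple Euclidean Jordan algebra of rank at least $3$. Let $\mu$ be a non-negative function on the idempotents of $J$ which is additive on orthogonal pairs, with $\mu(1)=1$. Then $\mu(q)=\tr(\rho\circ q)$ for some positive element $\rho$ of trace one.
\end{thm}

\section{Horizontal complex} \label{hor}
\subsection{Sections}
A \emph{section} is the linear span of the effects of a frame. By Lemma \ref{spectral}, the sections cover $A$. By Lemma \ref{horiz}, the space $H_x$ is the union of the sections defined by frames through $x$. It plays the role of the horizontal space of a foliation. We first show that its dimension cannot jump.

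Let $U\subset A$ be the set of functions $a$ such that $|a|$ attains its maximum at a single point $r(a)$, and $a(r(a))>0$. If $a=\sum\lambda_ie_{x_i}$ with $\lambda_1\geq\dots\geq\lambda_n$, then $a\in U$ if and only if $\lambda_1>0$ and $\lambda_1>|\lambda_i|$ for all $i\geq2$. In this case $r(a)=x_1$. By Lemma \ref{compact}, the set $U$ is open and $r:U\to P$ is continuous. By Lemma \ref{horiz},
\begin{equation} \label{fiber}
r^{-1}(x)=\{\lambda e_x+b\mid b\in A_x,\ \|b\|<\lambda\}.
\end{equation}

We use the local theorem of Smith \cite[Chapter V]{Bo}: each component of the fixed point set of a continuous involution of a manifold is a $\Z_2$-cohomology manifold. All homology groups below have coefficients in $\Z_2$.

\begin{prop} \label{const}
The function $x\mapsto\dim H_x$ is locally constant on $P$, and $H_x$ depends continuously on $x$.
\end{prop}

\begin{proof}
Set $\rho(a)=\|a\|e_{r(a)}$ and $\sigma(a)=2\rho(a)-a$, for $a\in U$. In the notation of \eqref{fiber}, $\sigma$ sends $\lambda e_x+b$ to $\lambda e_x-b$. Thus $\sigma$ is a continuous involution of $U$. Its fixed point set is $Q=\rho(U)\cong P\times(0,\infty)$.

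The map $\rho$ is a retraction onto $Q$. Hence $Q$ is a Euclidean neighborhood retract, its components are open, and its local homology can be computed in the singular theory. By the theorem of Smith, this local homology is concentrated in one degree, which is constant on each component.

We compute this degree at $q=\lambda e_x$. The homotopy $\lambda e_x+tb$ preserves the fibers of $\rho$. Therefore
$$H_*(Q,Q\setminus\{q\})\cong H_*(U,U\setminus\rho^{-1}(q)).$$
The fiber $\rho^{-1}(q)$ is closed in $U$, and it is an open ball in the affine space $q+A_x$. By the Thom isomorphism, the right side is non-zero exactly in degree $N-\dim A_x$. This proves the first claim.

If $x_j\to x$, $a_j\in H_{x_j}$ and $a_j\to a$, then $a\in H_x$, by Lemmas \ref{horiz} and \ref{compact}. Since the dimensions agree, $H_{x_j}$ converges to $H_x$.
\end{proof}

\begin{cor} \label{manifold}
The space $P$ is a finite disjoint union of closed topological manifolds. Its dimension at $x$ is $N-\dim H_x$.
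\end{cor}

\begin{proof}
Let $T$ be a complement of $H_x$ in $A$. For $y$ near $x$, the space $H_y$ meets $e_x+T$ in exactly one point $s(y)$. It depends continuously on $y$, and $s(x)=e_x$. Since $s(y)\in H_y$ is close to $e_y$, we have $r(s(y))=y$ by \eqref{fiber}. Conversely, if $a\in e_x+T$ is close to $e_x$, then $a\in H_{r(a)}$, so $s(r(a))=a$. Thus $s$ is a chart.
\end{proof}

\subsection{Tangent spaces}
For $x\in P$, let $T_x\subset A$ be the space of functions which vanish at $x$ and on $x'$.

\begin{lem} \label{tangent}
We have $A=H_x\oplus T_x$. If $\tau$ denotes the projection onto $T_x$, then $y\mapsto\tau(e_y)$ is injective on a neighborhood of $x$ in $P$.
\end{lem}

\begin{proof}
First, let $z_j\to x$ in $P$ and let $w\perp x$. We claim that $w$ is a limit of pure states $w_j\perp z_j$. By Proposition \ref{const}, there are $a_j\in H_{z_j}$ converging to $e_w\in H_x$. Then $w_j=r(a_j)$ converges to $w$. The function $a_j$ is diagonal in a frame containing $z_j$, and this frame contains the unique maximum point $w_j$. For large $j$ we have $w_j\neq z_j$, hence $w_j\perp z_j$.

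Now let $y_j\neq z_j$ both converge to $x$, and let $v$ be a limit of the unit vectors
$$v_j=(e_{y_j}-e_{z_j})/\|e_{y_j}-e_{z_j}\|.$$
For $w$ and $w_j$ as above, $v_j(w_j)\geq0$, so $v(w)\geq0$. Exchanging $y_j$ and $z_j$, we get $v(w)=0$. Similarly, $v_j(y_j)\geq0\geq v_j(z_j)$ gives $v(x)=0$. Thus $v\in T_x$.

By Lemma \ref{horiz}, $H_x\cap T_x=0$. Choose any linear projection $\tau:A\to T_x$ which vanishes on $H_x$. It does not annihilate any limit $v$ as above. Hence $y\mapsto\tau(e_y)$ is injective near $x$. By invariance of domain and Corollary \ref{manifold}, $\dim T_x\geq N-\dim H_x$, and the lemma follows.
\end{proof}

\subsection{Faces}
\begin{prop} \label{faces}
For $n\geq 2$, restriction identifies $A_x$ with the space of affine functions on $x'$, and it preserves the order in both directions. The face $x'$ is sharp of rank $n-1$. Every non-empty face $F$ of $K$ is sharp and has a rank. Its smallest effects are the restrictions of the $e_y$, $y\in P\cap F$.
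\end{prop}

\begin{proof}
The function $e_x$ and the elements of $T_x$ vanish on $x'$. So the restriction is onto, by Lemma \ref{tangent}. By Lemma \ref{horiz}, every $b\in A_x$ has the form $\sum b(y_i)e_{y_i}$, with pairwise orthogonal $y_i\in x'$. Hence $b$ is zero, non-negative, or an effect, as soon as its restriction is. It follows that $x'$ is sharp, with the stated effects. Adding $x$ to a frame of $x'$ gives a frame of $K$, so the rank is $n-1$.

A proper face $F$ lies in the zero set of some non-negative $b\neq0$. By Lemma \ref{spectral}(2), it lies in a hyperplane. Induction on $n$ finishes the proof; a body of rank one is a point, since $e_x=1$ there.
\end{proof}

For a face $F$ with a frame $(y_i)$ we set $p_F=\sum e_{y_i}\in A$. The empty face has rank $0$ and $p_\emptyset=0$. We have $F=\{p_F=1\}$. Indeed, if $F\subset x'$, this holds inside $x'$ by induction, and $p_F\leq1-e_x$.

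If $p_F(z)=0$ for a pure state $z$, then $e_z\leq1-p_F$. Hence the face $F'=\{p_F=0\}$ is the convex hull of the pure states orthogonal to all pure states of $F$. A frame of $F$ and a frame of $F'$ together form a frame of $K$. Thus $p_F=1-p_{F'}$ does not depend on the chosen frame. Moreover, $F\mapsto F'$ is an order-reversing involution of the lattice $L$ of all faces, and
$$F\cap F'=\emptyset,\qquad\rk F+\rk F'=n .$$
A proper subface of $F$ has smaller rank than $F$. Any $k$ pairwise orthogonal pure states $y_i$ form a frame of the face $\{\sum e_{y_i}=1\}$.

We call a face $\ell$ of rank two a \emph{line}. Its proper faces are points. So $P\cap\ell$ is the relative boundary of $\ell$, a sphere of dimension $\dim\ell-1\geq0$.

The \emph{horizontal complex} $X$ is the simplicial complex of chains of non-empty proper faces. The chain $F_1\subset\dots\subset F_k$ corresponds to the cone in $A/\R1$ spanned by the $p_{F_i}$. These cones are the Weyl chambers of the sections and their faces. Thus $X$ has a polyhedral topology, and a coarser one which comes from $A$.

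\section{The building} \label{build}
We are going to show that every line meets every hyperplane. We start with a substitute for a gradient flow.

\begin{lem} \label{flow}
Let $x\in P$. There are continuous maps $g_+,g_-:P\to P$, homotopic to the identity and fixing $P\cap x'$ pointwise, with the following properties.
\begin{enumerate}
\item High iterates of $g_+$ send any compact subset of $P\setminus x'$ into any given neighborhood of $x$.
\item High iterates of $g_-$ send any compact subset of $P\setminus\{x\}$ into any given neighborhood of $P\cap x'$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $a=\pm e_x$. Choose $0<t<1$ such that $e_y+sa\in U$ for all $y\in P$ and $0\leq s\leq t$. Define $g_\pm(y)=r(e_y+ta)$. This map $g=g_\pm$ is homotopic to the identity and fixes all $y\perp x$. Since $e_y+ta$ is maximal at $g(y)$,
$$t\,\big(a(g(y))-a(y)\big)\geq1-e_y(g(y)).$$
Hence $a(g(y))>a(y)$, unless $g(y)=y$.

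If $g(y)=y$, then $e_x\in H_y$ by \eqref{fiber}. So $e_x$ is diagonal in a frame containing $y$. This frame contains the unique maximum point $x$ of $e_x$. Thus $y=x$ or $y\perp x$.

Consequently, $a\circ g-a$ is non-negative on $P$, and it has a positive lower bound on each compact set $\{\varepsilon\leq e_x\leq1-\varepsilon\}$. The sets $\{e_x>1-\varepsilon\}$ and $\{e_x<\varepsilon\}$ form neighborhood bases of $x$ and of $P\cap x'$, respectively. Both claims follow.
\end{proof}

\begin{lem} \label{tight}
For every face $F$, the map $H_*(P\cap F)\to H_*(P)$ is injective.
\end{lem}

\begin{proof}
By Proposition \ref{faces} and induction, it suffices to consider $F=x'$. The compact manifold $P\cap x'$ is a retract of one of its neighborhoods in $P$. Assume that a cycle in $P\cap x'$ bounds a chain in $P\setminus\{x\}$. We apply a high iterate of $g_-$ and then the retraction, and see that the cycle bounds in $P\cap x'$. Thus $H_*(P\cap x')\to H_*(P\setminus\{x\})$ is injective.

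The component of $P$ through $x$ is a closed manifold and has a fundamental class. Hence $H_*(P)\to H_*(P,P\setminus\{x\})$ is onto. By the long exact sequence, $H_*(P\setminus\{x\})\to H_*(P)$ is injective.
\end{proof}

\begin{prop} \label{meet}
Every line $\ell$ meets every hyperplane $x'$.
\end{prop}

\begin{proof}
Otherwise, a high iterate of $g_+$ sends the sphere $P\cap\ell$ into a ball around $x$ in the manifold $P$. Then the inclusion of this sphere into $P$ is null-homotopic. It annihilates the non-zero class in the reduced homology of the sphere, in contradiction to Lemma \ref{tight}.
\end{proof}

\begin{cor} \label{modular}
The face lattice $L$ is modular, and $X$ is a spherical building of type $A_{n-1}$.
\end{cor}

\begin{proof}
Let $E$ be a face, $x\in P$ and $G=E\cap x'$. If $\rk G\leq\rk E-2$, we can extend a frame of $G$ by two pure states of $E$. They span a line $\ell\subset E\cap G'$. Then $\ell\cap x'\subset G\cap G'=\emptyset$, which is impossible. Hence $\rk(E\cap x')\geq\rk E-1$.

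Applying this to $E=F'$, we obtain
$$\rk(F\vee x)=n-\rk(F'\cap x')\leq\rk F+1 .$$
So $F\vee x$ covers $F$ whenever $x\notin F$, and Subsection \ref{lattices} applies.
\end{proof}

\section{Product decomposition} \label{prod}
Let $K_\alpha$ be the faces which define the irreducible factors of $L$.

\begin{prop} \label{split}
The body $K$ is the direct convex sum of the $K_\alpha$. Each $K_\alpha$ of rank two is smooth and strictly convex.
\end{prop}

\begin{proof}
Every pure state lies in some $K_\alpha$, so $K$ is the convex hull of these faces. Let $x\in K_\alpha$ and $y\in K_\beta$ be pure, with $\alpha\neq\beta$. The line $x\vee y$ contains no other pure state. Hence $(x,y)$ is its frame, and $x\perp y$. The functions $e_x$, $x\in P\cap K_\alpha$, span the affine functions on $K_\alpha$, and they vanish on all other $K_\beta$. Therefore the $K_\alpha$ are affinely independent.

In a body of rank two, all boundary points are pure, and each hyperplane $x'$ is a point. By Lemma \ref{spectral}(2), the non-negative affine functions which vanish at $x$ form a ray. So the supporting hyperplane at $x$ is unique.
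\end{proof}

It remains to study bodies of rank $n\geq3$ in which every line contains at least three pure states. In the next two sections we assume that $K$ is of this kind.

\section{Planes} \label{planes}
In this section $n=3$. We are going to prove that the projective plane $L$ is Moufang.

The lines are parametrized by $P$, via $x\mapsto x'$. The incidence relation $e_x(y)=0$ is closed. Hence we have a compact plane, and $x\mapsto x'$ is a continuous polarity with $x\notin x'$. Perspectivities are homeomorphisms. So the sets $P\cap\ell$ are spheres of the same dimension $m$, and $m\geq1$ by our assumption. In particular, $P$ is connected. The complement of a line is homeomorphic to the product of two punctured lines. Thus $\dim P=2m$, and by Corollary \ref{manifold} and Lemma \ref{tangent},
\begin{equation} \label{dim}
\dim T_z=N-\dim H_z=2m\qquad\text{for all } z\in P.
\end{equation}

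For a line $k$, let $A(k)$ be the span of the $e_y$, $y\in P\cap k$. By Proposition \ref{faces}, this is the ordered space of affine functions on $k$. It has dimension $m+2$.

Fix $z\in P\cap k$, and let $w$ be the point of $k$ orthogonal to $z$. For any $\omega\in K$, evaluation at $\omega$ is a non-negative functional on $A(k)$. Hence it is a multiple of the evaluation at a state of $k$. If $\omega\in z'$, the functional vanishes on $e_z$. We conclude:
\begin{equation} \label{eval}
\text{on $A(k)$, evaluation at $\omega\in z'$ is a multiple of evaluation at $w$.}
\end{equation}
Therefore the space $T_z(k):=A(k)\cap T_z$ equals $\{b\in A(k)\mid b(z)=b(w)=0\}$. It has dimension $m$, and $A(k)=\R e_z\oplus\R e_w\oplus T_z(k)$.

\begin{lem} \label{transv}
If $k\neq\ell$ are lines through $z$, then $T_z=T_z(k)\oplus T_z(\ell)$ and $A(k)\cap A(\ell)=\R e_z$.
\end{lem}

\begin{proof}
The projection $\tau:A\to T_z$ of Lemma \ref{tangent} sends $A(k)$ to $T_z(k)$. Let $O$ be a neighborhood of $z$ in $P$ on which $y\mapsto\tau(e_y)$ is injective. By invariance of domain, the image of $O\cap k$ contains a neighborhood of $0$ in $T_z(k)$. The same holds for $\ell$. Since $k\cap\ell=\{z\}$, we obtain $T_z(k)\cap T_z(\ell)=0$. The first claim now follows from \eqref{dim}.

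Write $\ell=x'$. Then $x\in z'$, and evaluation at $x$ is not zero on $A(k)$, because $k\neq\ell$. If $b\in A(k)\cap A(\ell)$, then $b(x)=0$, so $b(w)=0$ by \eqref{eval}. Hence $b-b(z)e_z$ lies in $T_z(k)\cap T_z(\ell)=0$.
\end{proof}

\begin{prop} \label{moufang}
Every line is a translation line.
\end{prop}

\begin{proof}
Fix $\ell=x'$. Consider the affine space
$$E=\{a\in A\mid a(x)=1\}/A(\ell),$$
which has dimension $2m$ by \eqref{dim}. Define $\pi:P\setminus\ell\to E$ by $\pi(y)=e_y/e_y(x)$.

Let $k\neq\ell$ be a line, and let $z=k\cap\ell$ and $w$ be as above. Take $b\in A(k)$ with $b(x)=1$. Then $b(w)>0$ by \eqref{eval}, and $w$ is the only zero of $e_z$ on $k$. So the minimum of $b+te_z$ on $k$ is positive for large $t$, and it is negative for very negative $t$. For some $t$ it is $0$. For this $t$, the function $b+te_z$ is a positive multiple of some $e_y$, where $y\in k$, and $y\neq z$ since $b(w)>0$. There is only one such $t$, because $e_y+se_z$ has no zero on $k$ for $s>0$.

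Together with Lemma \ref{transv}, this shows that $\pi$ maps $(P\cap k)\setminus\{z\}$ bijectively onto the image of $\{b\in A(k)\mid b(x)=1\}$ in $E$. This image is an affine subspace, whose direction is the image of $T_z(k)$ in $A/A(\ell)$. By Lemma \ref{transv}, the direction equals the image $W_z$ of $T_z$. It has dimension $m$ and does not depend on the line $k$ through $z$.

Any two points lie on a line, so $\pi$ is injective. Take distinct points $z_1,z_2$ of $\ell$ and a point $y\notin\ell$. The lines $y\vee z_1$ and $y\vee z_2$ meet only in $y$. Hence $W_{z_1}\cap W_{z_2}=0$, and these two spaces span the translations of $E$. The image of $\pi$ is invariant under both, so $\pi$ is onto.

Thus $\pi$ identifies the affine plane $P\setminus\ell$ with $E$, and the lines through $z\in\ell$ with the cosets of $W_z$. The translations of $E$ form a transitive group of elations with axis $\ell$.
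\end{proof}

\section{Topological buildings} \label{top}
Let now $n\geq3$ be arbitrary. We first identify the building, together with the involution $F\mapsto F'$.

\begin{prop} \label{ortho}
There is an isomorphism $F\mapsto\hat F$ from $L$ onto the lattice of idempotents of a Jordan algebra $J=\Herm(n,\F)$, with $\F$ as in Theorem \ref{irred}, which sends $F'$ to $1-\hat F$.
\end{prop}

\begin{proof}
For $n=3$, combine Proposition \ref{moufang} with Theorem \ref{classical}.

For $n\geq4$, $L$ is the lattice of subspaces of $D^n$, for a skew field $D$. By the theorem of Birkhoff and von Neumann \cite{BvN}, the involution $F\mapsto F'$ is the orthogonal complement with respect to an anisotropic form $h$, which is Hermitian for some involutive anti-automorphism of $D$.

Fix a face of rank three. By the first case, its plane is isomorphic to the plane over some $\F$, with the standard polarity. This plane is Desarguesian, so $\F\neq\mathbb O$. By the fundamental theorem of projective geometry, we can identify $D$ with $\F$ in such a way that the isomorphism is linear. A polarity determines its form up to a scalar. Hence, after rescaling, $h$ restricts to the standard form on a three-dimensional subspace. Then $h$ is Hermitian for the usual conjugation of $\F$. Being anisotropic, it is positive definite.
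\end{proof}

Fix $y\in P$. The function $\hat F\mapsto p_F(y)$ is non-negative, additive on orthogonal idempotents, and has the value $1$ at the unit. By Theorem \ref{gleason}, it equals $\tr(\rho\circ\hat F)$ for some $\rho\in\mathcal D_n(\F)$. From $\tr(\rho\circ\hat y)=e_y(y)=1$ we get $\rho=\hat y$. Thus
$$e_x(y)=\tr(\hat x\circ\hat y)\qquad\text{for all }x,y\in P.$$

We view $K$ as a subset of $A^*$. The $e_x$ span $A$, and the $\hat x$ span $J$. Hence a finite sum $\sum c_yy$ vanishes in $A^*$ if and only if $\sum c_y\hat y$ vanishes in $J$. So $y\mapsto\hat y$ extends to a linear isomorphism $A^*\to J$. It sends $K$ onto the convex hull of the primitive idempotents, which is $\mathcal D_n(\F)$.

In view of Proposition \ref{split}, this proves Theorem \ref{irred} and one implication of Theorem \ref{main}. For the converse, note that $\mathcal D_n(\F)$ is sharp of rank $n$. A smooth, strictly convex body is sharp of rank two: $e_x$ is the affine function with maximum $1$ at $x$ and minimum $0$. A direct convex sum of sharp bodies is sharp, and its frames are the unions of frames of the summands. This completes the proof of Theorem \ref{main}.

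\begin{rem} \label{pillow}
Frames of different sizes do occur, as the triangular pillow of Alfsen and Shultz \cite{AS3} shows. An explicit model is
$$\{(p_1,p_2,p_3,z)\mid p_i\geq0,\ p_1+p_2+p_3=1,\ |z|^3\leq p_1p_2p_3\}.$$
This body is irreducible and sharp. The three vertices form a frame, with effects $p_i$. Every other pure state is a smooth point and lies in a frame with two elements.
\end{rem}

\section{Symmetric state spaces} \label{symm}
Points, ellipsoids and the bodies $\mathcal D_n(\F)$ are the state spaces of the simple Euclidean Jordan algebras, and direct convex sums correspond to direct sums of algebras. So, to prove Corollary \ref{stp}, we must check that all frames have the same size and that the summands of rank two are ellipsoids.

\begin{proof}[Proof of Corollary \ref{stp}]
Assume that $e_x(y)=e_y(x)$. For two frames $(x_i)$ and $(y_j)$, the sum $\sum_{i,j}e_{x_i}(y_j)$ is equal to the size of each of them. By symmetry, $x\mapsto e_x$ extends to a linear map $A^*\to A$. It is onto, hence bijective. The symmetric bilinear form on $A^*$ with $\langle x,y\rangle=e_x(y)$ is positive definite, since every vector is a linear combination of a frame, by Lemma \ref{spectral}(3). Pure states are unit vectors. So the boundary of a summand of rank two lies on a round sphere, and the summand is a ball.

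Assume now that the automorphism group is transitive on $P$. It fixes the barycenter $\omega$ of $K$. Hence $c=e_x(\omega)$ does not depend on $x$, and all frames have $1/c$ elements. The group permutes the summands. The stabilizer of a summand of rank two is compact and transitive on its boundary. So this summand is an ellipsoid.
\end{proof}

\begin{proof}[Proof of Corollary \ref{bit}]
We may assume that $K$ is not a point. Every pure state belongs to a distinguishable pair, as a supporting function shows. So $P$ is an orbit of a compact linear group, and thus a compact smooth submanifold of $V=A^*$.

By the theorem of M\"uller and Ududec \cite{MU}, transitivity on distinguishable pairs implies that $V$ has an inner product with the following properties: the cone over $K$ is self-dual, pure states are unit vectors, and distinguishable pure states are perpendicular. We identify $A$ with $V$. The constant function $1$ becomes an interior point $u$ of the cone.

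For almost every $v\in V$, the function $\langle v,\cdot\rangle$ has only finitely many critical points on $P$. For all large $t$, we can write $v+tu=\sum c_ix_i$, with $c_i>0$ and orthonormal pure states $x_i$. On $P$, each function $\langle x_j,\cdot\rangle$ has an extremum at each $x_i$. Hence the $x_i$ are critical points of $\langle v,\cdot\rangle$, and two different values of $t$ must yield the same family. The span of this family contains $u$ and $v$. It follows that $u=\sum\langle u,x_i\rangle x_i=\sum x_i$, and that the family has $\langle u,u\rangle$ elements. By compactness, \emph{every} $v\in V$ is a linear combination of orthonormal pure states with sum $u$.

For $x\in P$, the function $e_x=\langle x,\cdot\rangle$ is an effect which equals $1$ only at $x$. Let $a$ be any effect with $a(x)=1$. Write $a+e_x=\sum\lambda_ie_{x_i}$, with $(x_i)$ as above. The $\lambda_i$ are values of $a+e_x$, so they are non-negative, and the largest one is the maximum of this function. The maximum is $2$ and is attained only at $x$. So we may assume $x_1=x$ and $\lambda_1=2$. Then $a-e_x=\sum_{i\geq2}\lambda_ie_{x_i}\geq0$. Thus $K$ is sharp, with symmetric transition probabilities, and Corollary \ref{stp} applies.
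\end{proof}

\end{document}
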